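# Uniform Asymptotics of the Density Function of a Weighted Sum of Chi-Square Variables with Trigonometric Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sum of $N$ squared independent normal variables whose weights are the values of a periodic analytic function $g$ at the angles $2\pi k/N$. We prove an explicit formula for its density whose relative error is $O(1/N)$ uniformly in the argument $\xi$, from the center to the extreme tail. The formula is the product of a saddle-point expression and the heat kernel of a sphere. For cosine weights and even $N$ the error is $O(1/(N+|\xi|))$, and this order is sharp. The formula covers all terms of the sum and both parities of $N$, and it reveals a crossover at $|\xi|\sim N^2$.

**Keywords:** weighted chi-square distribution, quadratic forms, trigonometric weights, uniform asymptotics, spherical heat kernel.

## 1. INTRODUCTION

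The subject of this paper is the density $P(\xi)$ of the random variable

$$\xi=\sum_{k=0}^{N-1}\lambda_kx_k^2, \tag{1}$$

where the $x_k$ are independent standard normal variables and

$$\lambda_k=g(\varphi_k),\qquad \varphi_k=\frac{2\pi k}{N}. \tag{2}$$

Such weights are the eigenvalues of the coupling matrix of a closed spin chain. The basic example $g=2\cos\varphi$ also arises in the theory of serial correlation [1–3].

Egorov and Kryzhanovsky [4] considered the cosine weights with even $N$. After dropping the two nondegenerate terms of (1), they found the density by residues and derived a saddle-point approximation without an error estimate. Other asymptotic results concern either a fixed ratio $\xi/N$, as do the sharp large deviation expansions for Toeplitz forms [5], or a fixed $N$ with $\xi\to\infty$ [6, 7]. The general saddle-point approximation [8, 9] is defined for all $\xi$, but its relative error does not vanish in the far tail; see [10] for ratios of quadratic forms. A recent review is [11].

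We obtain one formula whose relative error tends to zero uniformly in $\xi$, for a broad class of functions $g$. We know of no earlier result of this kind, even for cosine weights. We use the substitution and the expansion in powers of $t^N$ that go back to Daniels's work on serial correlation [3]. We also use the standard device of leaving unexpanded a singular factor close to the saddle point [12], and the heat kernel estimate of [13].

## 2. GENERAL EXPRESSIONS

Let $g\not\equiv0$ be real analytic and $2\pi$-periodic with $\langle g\rangle=0$, where the brackets denote the average over a period. We take $\xi\ge0$; negative values are treated by replacing $g$ with $-g$. We assume that $g''<0$ where $g$ attains its maximum $g_*$, and that one of two cases holds:

- the maximum is attained at a single point $\varphi_*$, and then we set $\nu=1/2$;
- $g$ is even and the maximum is attained at exactly two points $\pm\varphi_*$, and then we set $\nu=1$.

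These are the two generic cases for a chain with symmetric couplings. Below, $N$ is large, and $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $g$.

The inversion formula reads

$$P(\xi)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}M(s)e^{-s\xi}ds,\qquad M(s)=\prod_{k=0}^{N-1}(1-2s\lambda_k)^{-1/2}. \tag{3}$$

Put $K(s)=-\frac12\langle\ln(1-2sg)\rangle$ and $s_*=1/(2g_*)$. The derivative $K'$ increases from $0$ to $\infty$ on $[0,s_*)$, so the equation $NK'(s_0)=\xi$ has one root there. The corresponding saddle-point expression is

$$G(\xi)=\frac{e^{NK(s_0)-s_0\xi}}{\sqrt{2\pi NK''(s_0)}}. \tag{4}$$

The position of the largest weight $\Lambda=\max_k\lambda_k$ is described by

$$\alpha=\frac N{4\nu}\operatorname{mes}\{\varphi\in[0,2\pi):g(\varphi)>\Lambda\},\qquad \sigma_N=\frac{N^2}{2\alpha^2}\left(\frac1\Lambda-\frac1{g_*}\right). \tag{5}$$

For $\alpha=0$ we set $\sigma_N=\sigma$, where $\sigma=|g''(\varphi_*)|/(4g_*^2)$.

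Appendix 1 constructs functions $S(p)$, $\beta(p)$, $b(p)$ that are analytic near $p=0$, real for real $p$ and independent of $N$. They satisfy $S(0)=s_*$, $S'(0)=\sigma$ and

$$M(S(p))=e^{Nb(p)}D(p)^{-\nu}\bigl(1+O(e^{-cN})\bigr),\qquad D(p)=2\cos N\sqrt p-2\cos N\beta(p), \tag{6}$$

$$K(S(-u^2))=b(-u^2)-\nu u\quad\text{for small }u>0. \tag{7}$$

It is also shown there that, with $p_1=\alpha^2/N^2$,

$$0\le\alpha\le\pi,\qquad S(p_1)=s_*+\sigma_Np_1=\frac1{2\Lambda},\qquad N\beta(p_1)\equiv\pm\alpha\pmod{2\pi}. \tag{8}$$

For $g=\pm2\cos\varphi$ the relation (6) has no error term, $\beta$ is constant, and

$$\nu=\frac12,\qquad\sigma=\frac18,\qquad S=\frac1{4\cos\sqrt p},\qquad b=\frac12\ln(2\cos\sqrt p). \tag{9}$$

In this case $\alpha=0$, except that $\alpha=\pi$ for $g=-2\cos\varphi$ with odd $N$. The substitution $t=e^{-u}$ gives $2s=t/(1+t^2)$ and $K=\frac12\ln(1+t^2)$. For either sign of $\xi$ we then have

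$$G(\xi)=\frac{1-t^2}{1+t^2}\cdot\frac{(1+t^2)^{N/2}\,e^{-Nt\tilde\xi/(1+t^2)}}{2\sqrt{2\pi N(3t^2+2t\tilde\xi+1)}},\qquad\tilde\xi=\frac{|\xi|}{2N}, \tag{10}$$

where $t\in[0,1)$ is the root of the cubic $t^3+\tilde\xi t^2+t-\tilde\xi=0$ found in [4].

Finally, we introduce

$$H_\nu(T,\alpha)=\sum_{j=0}^\infty\Bigl(1+\frac j\nu\Bigr)C_j^\nu(\cos\alpha)\,e^{-j(j+2\nu)T}. \tag{11}$$

The Gegenbauer polynomials are defined by $(1-2r\cos\alpha+r^2)^{-\nu}=\sum_jC_j^\nu(\cos\alpha)r^j$, and $|C_j^\nu(\cos\alpha)|\le j+1$ for our values of $\nu$. Up to a constant factor, (11) is the heat kernel of the unit sphere of dimension $2\nu+1$ at time $T$ and distance $\alpha$. By Theorem 1 of [13] and the remark following it, uniformly in $0\le\alpha\le\pi$,

$$H_\nu\asymp T^{-\nu-1/2}(T+\pi-\alpha)^{-\nu}e^{-\alpha^2/4T}\quad(T\le1),\qquad H_\nu\asymp1\quad(T\ge1). \tag{12}$$

## 3. THE DENSITY FUNCTION WITH N ≫ 1

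**Theorem 1.** *For $N\ge N_0(g)$, uniformly in $\xi\ge0$,*

$$P(\xi)=G(\xi)\,H_\nu(T,\alpha)\left[1+O\!\left(\frac1N\right)\right],\qquad T=\frac{N^2}{4\sigma_N\xi}, \tag{13}$$

*where $H_\nu=1$ at $\xi=0$.*

**Theorem 2.** *Let $g=2\cos\varphi$ and $N\ge N_0$, and let $G$ be given by (10). If $N$ is even or $\xi\ge0$, then*

$$P(\xi)=G(\xi)\sum_{j=0}^\infty(2j+1)e^{-j(j+1)T}\left[1+O\!\left(\frac1{N+|\xi|}\right)\right],\qquad T=\frac{2N^2}{|\xi|+2N}. \tag{14}$$

*If $N$ is odd and $\xi<0$, then*

$$P(\xi)=G(\xi)\prod_{j=1}^\infty(1-e^{-2jT})^3\left[1+O\!\left(\frac1{N+|\xi|}+\frac1{N^2}\right)\right],\qquad T=\frac{\pi^2}{(|\xi|+2N)(\sec\frac\pi N-1)}. \tag{15}$$

*The constants in both estimates are absolute.*

The series in (14) is $H_{1/2}(T,0)$, and by Jacobi's identity the product in (15) is $H_{1/2}(T,\pi)$. We can therefore prove the two theorems together. Set $\kappa=0$, $\varepsilon=1/N$ for Theorem 1, and $\kappa=2$, $\varepsilon=p_1$ for Theorem 2. Put

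$$T=\frac{N^2}{4\sigma_N(\xi+\kappa N)},\qquad\delta=\varepsilon+\frac1{N+\xi}.$$

We must show that $P=GH_\nu(T,\alpha)(1+O(\delta))$ for $\xi\ge0$. The constants used below are chosen in this order: small $\eta_0$ and $r_0$, then large $y_0$, then large $N_0$.

### 3.1. The region ξ ≤ y₀N

Here $s_0\le s_*-c$. Move the contour in (3) to the line $s=s_0+i\eta$. On this line

$$\left|\frac{M(s)}{M(s_0)}\right|=\prod_k\left(1+\frac{4\eta^2\lambda_k^2}{(1-2s_0\lambda_k)^2}\right)^{-1/4}\le(1+c\eta^2)^{-cN},$$

because a fixed fraction of the weights is bounded away from zero. For small $|\eta|$ the function $\ln(1-2sg(\varphi))$ is analytic in a fixed strip around the real $\varphi$-axis. Its Fourier coefficients decay exponentially, so $M=e^{NK}(1+O(e^{-cN}))$.

The ordinary Laplace method now gives $P=G(1+O(1/N))$, since the cubic term is odd and integrates to zero. As $T\ge cN$, we also have $H_\nu=1+O(e^{-cN})$. This proves the claim in this region.

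### 3.2. The choice of contour for ξ > y₀N

Write

$$E(p)=Nb(p)-\xi S(p)=E(0)-\frac{N^2p}{4T}+R(p),$$

$$R(p)=N[b(p)-b(0)+\kappa\sigma_Np]-\xi[S(p)-S(0)-\sigma_Np].$$

By (8), the second bracket is $O(|p||p-p_1|)$. The first bracket is $O(|p|)$. In the setting of Theorem 2 it is $O(|p|(|p|+p_1))$, because $b'(0)+2\sigma=0$ and $\sigma_N-\sigma=O(p_1)$. The derivatives are estimated in the same way, and in both settings

$$|R|\le C|p|\bigl(\xi|p-p_1|+N^2\varepsilon\bigr),\qquad|R'|\le C\bigl(\xi|p|+\xi p_1+N^2\varepsilon\bigr). \tag{16}$$

For large $y_0$ we can write $s_0=S(-u_0^2)$ with $u_0>0$. By (7), $u_0$ is a stationary point of

$$\Psi(u)=E(-u^2)-\nu Nu,$$

that is, $-2u_0E'(-u_0^2)=\nu N$. Since $-E'\asymp\xi$, we obtain

$$u_0\asymp N/\xi,\qquad\tau:=Nu_0\asymp T\asymp N^2/\xi,\qquad u_0^2\asymp T/\xi.$$

Let $B=\Psi''(u_0)=-2E'(-u_0^2)+4u_0^2E''(-u_0^2)$. Then (16) gives

$$\tau=2\nu T\bigl(1+O((1+T)\delta)\bigr),\qquad B=\frac{N^2}{2T}\bigl(1+O((1+T)\delta)\bigr). \tag{17}$$

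The quantity $(1+T)\delta=O(1/y_0+1/N)$ is small. In these variables (4) becomes

$$G=\frac{2u_0S'(-u_0^2)\,e^{\Psi(u_0)}}{\sqrt{2\pi B}}. \tag{18}$$

We deform the contour in (3) into the image under $S$ of one of the arcs

$$p=-(u_0+i\eta)^2,\qquad|\eta|\le\eta_0\qquad(T\ge1), \tag{19}$$

$$p=p_1+\zeta/\xi,\qquad\zeta=-1+re^{\pm i\pi/4},\qquad0\le r\le r_0\xi\qquad(T<1), \tag{20}$$

continued from its ends by rays at angles $\pm\pi/4$. This is allowed because the singularities of $M$ are real and the contour crosses the real axis only once, between $0$ and $1/(2\Lambda)$.

At the ends of either arc, $\operatorname{Re}s\ge s_*+c$ and $|\operatorname{Im}s|\ge cN/\xi$. On the rays we therefore have $|1-2s\lambda_k|\ge|\operatorname{Im}s|/|s|\ge cN/\xi$. For large $y_0$ their contribution is at most

$$C(C\xi/N)^{N/2}e^{-(s_*+c)\xi}\le e^{E(0)-c\xi/2}.$$

On the other hand, $\Psi(u_0)=E(0)+O(N)$, so (12) and (18) give

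$$GH_\nu\ge c\,\xi^{-3/2}e^{E(0)-CN-C\xi/N^2}.$$

Thus the rays contribute a relative error $O(e^{-c\xi})$, and we omit them from now on.

### 3.3. The case T ≥ 1

Put $u=u_0+i\eta$ and $z=\eta\sqrt\xi$. From (6) and (18),

$$\frac PG=\sqrt{\frac B{2\pi}}\int_{-\eta_0}^{\eta_0}F(\eta)A(u)\,d\eta,\qquad F=e^{\Psi(u)-\Psi(u_0)}\frac{uS'(-u^2)}{u_0S'(-u_0^2)}. \tag{21}$$

Up to the error factor in (6),

$$A=\bigl[(1-e^{-Nu+iN\beta})(1-e^{-Nu-iN\beta})\bigr]^{-\nu},\qquad\beta=\beta(-u^2).$$

We first compare $A$ with

$$A_0=(1-2e^{-Nu}\cos\alpha+e^{-2Nu})^{-\nu}=1+O(e^{-\tau}).$$

In Theorem 2 they coincide. In general, $N|\operatorname{Im}\beta|\le CNu_0|\eta|\le\tau/2$ for small $\eta_0$, and $\tau\ge c$. Interpolating linearly between $\beta(p_1)$ and $\beta(p)$ and using (8), we find that the resulting change of $A$ is at most

$$Ce^{-\tau/2}N|p-p_1|\le Ce^{-\tau/2}(1+\tau^2+\tau z^2)/N.$$

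In both settings, then, $A=A_0+O(\varepsilon(1+z^2))$.

Next we expand $F$. The function $E(-u^2)$ is even and its derivatives are $O(\xi)$, so $\Psi'''(u_0)=O(\xi u_0)$. Hence

$$\Psi(u)-\Psi(u_0)=-\tfrac12B\eta^2-\tfrac i6\Psi'''(u_0)\eta^3+O(z^4/\xi),$$

$$S'(-u^2)/S'(-u_0^2)=1+iau_0\eta+O(z^2/\xi),$$

with real $a=O(1)$. Here $B\asymp\xi$, and $z^4/\xi\le\eta_0^2z^2$. Also $|\eta|/u_0\le C|z|$, because $u_0^2\xi\asymp T\ge1$. Multiplying the expansions and absorbing powers of $z$ into the exponential, we get

$$F=e^{-B\eta^2/2}\left[\frac u{u_0}+\chi(\eta)\right]+O\bigl(\xi^{-1}e^{-cz^2}\bigr),\qquad\chi=iau_0\eta-\tfrac i6\Psi'''(u_0)\eta^3.$$

The function $\chi$ is odd, and $|\chi|\le C\xi^{-1}\sqrt T(|z|+|z|^3)$. It contributes to (21) only through $A_0-1$, and this contribution is $O(\xi^{-1}\sqrt Te^{-\tau})=O(1/\xi)$.

In the remaining term we extend the integral to the whole line, at a cost $O(e^{-c\xi})$. Expanding $A_0$ in powers of $e^{-Nu}$ and evaluating the Gaussian integrals gives

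$$\frac PG=\sum_{j=0}^\infty C_j^\nu(\cos\alpha)\left(1+\frac{jN^2}{\tau B}\right)\exp\left(-j\tau-\frac{j^2N^2}{2B}\right)+O(\delta). \tag{22}$$

For $\tau=2\nu T$ and $B=N^2/2T$ this series is exactly (11). Its term $j=0$ equals $1$ for any $\tau$ and $B$. By (17), the $j$-th term differs from that of (11) by at most $C\delta j^4T^2e^{-cjT}$. Therefore $P/G=H_\nu+O(\delta)$, and the claim follows from $H_\nu\asymp1$.

### 3.4. The case T < 1

Now $H_\nu$ can be exponentially small, so the error must be estimated relative to it. On the arc (20) put

$$w=N^2p,\qquad D_0(w)=2\cos\sqrt w-2\cos\alpha.$$

We have $|\zeta|\asymp1+r$, $|w-\alpha^2|\asymp T|\zeta|$ and $N^2\le C\xi$. Appendix 2 shows that on the arc

$$|D_0|\ge cT(T+\pi-\alpha),\qquad D=D_0(1+O(\varepsilon)), \tag{23}$$

and that the first inequality persists for all $r\ge0$. Moreover,

$$|e^{-w/4T}|\le Ce^{-\alpha^2/4T-c_1|\zeta|},$$

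where $c_1>0$ does not depend on $r_0$.

The estimate (16) gives both $|R|\le C\delta|\zeta|^2$ and $|R|\le C(r_0+1/N)|\zeta|$. The latter bound is at most $c_1|\zeta|/2$ for small $r_0$ and large $N$. Since $S'(p)=\sigma(1+O(\delta|\zeta|))$, we obtain

$$M(s)e^{-s\xi}ds=\frac{\sigma e^{E(0)}}{N^2}D_0^{-\nu}e^{-w/4T}\left[1+O\bigl(\delta|\zeta|^2e^{c_1|\zeta|/2}\bigr)\right]dw.$$

Integrate this, using $|dw|\asymp T\,dr$, and extend the main term to all $r\ge0$. The result is

$$P=\frac{\sigma e^{E(0)}}{N^2}\left[J+O\bigl(\delta\,T^{1-\nu}(T+\pi-\alpha)^{-\nu}e^{-\alpha^2/4T}\bigr)\right],\qquad J=\frac1{2\pi i}\int D_0^{-\nu}e^{-w/4T}dw. \tag{24}$$

To evaluate $J$, deform its contour into the parabola $w=-v^2$, $v=1+i\eta$. The function $D_0^{-\nu}$ is analytic between the two contours and bounded there at infinity. On the parabola $D_0^{-\nu}=\sum_jC_j^\nu(\cos\alpha)e^{-(j+\nu)v}$, so

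$$J=\frac1\pi\sum_{j=0}^\infty C_j^\nu(\cos\alpha)\int_{-\infty}^\infty v\,e^{v^2/4T-(j+\nu)v}d\eta=\frac{4\nu T^{3/2}}{\sqrt\pi}e^{-\nu^2T}H_\nu(T,\alpha). \tag{25}$$

By (12), the error term in (24) is $O(\delta J)$.

It remains to evaluate $G$. From (16) and (17),

$$\Psi(u_0)=E(0)-\nu^2T+\frac{(\tau-2\nu T)^2}{4T}+R(-u_0^2)=E(0)-\nu^2T+O(\delta).$$

Substituting this and (17) into (18), we find

$$G=\frac{\sigma e^{E(0)}}{N^2}\cdot\frac{4\nu T^{3/2}}{\sqrt\pi}e^{-\nu^2T}\bigl(1+O(\delta)\bigr). \tag{26}$$

Formulas (24)–(26) give $P=GH_\nu(1+O(\delta))$. This completes the proof of both theorems. ∎

## 4. ANALYSIS OF THE RESULTS

In this section $g=2\cos\varphi$.

**Comparison with earlier approximations.** Formulas (21)–(22) of [4] give $P_{EK}=G\,(1-t^2)/(1+t^2)$. The extra factor equals $\sqrt{1-16s_0^2}$ and comes from the two dropped terms. For even $N$, (14) yields

$$\frac P{P_{EK}}=\frac{1+t^2}{1-t^2}\,H_{1/2}(T,0)\left[1+O\!\left(\frac1{N+|\xi|}\right)\right].$$

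Both factors before the bracket are at least $1$. Thus $P_{EK}$ is asymptotically equal to the density of the complete sum (1) if and only if $\xi=o(N)$. At $|\xi|\asymp N^2$ it is too small by a factor of order $N$.

Using the exact function $\ln M$ in place of $NK$ in (4), as in [8], does not give a uniformly vanishing error either. Near $s=1/4$ we have $M\sim m(1/4-s)^{-1/2}$ with $m>0$. As $\xi\to+\infty$, the true density is asymptotic to $me^{-\xi/4}/\sqrt{\pi\xi}$. The saddle-point value, taken at $1/4-s\sim1/(2\xi)$, is larger by the factor $\sqrt{e/2}$ for every $N$.

**The crossover.** By Theorem 2, $P\sim G$ if and only if $\xi=o(N^2)$. In the case (14), $H_{1/2}(T,0)\sim1/T$ as $T\to0$, and (26) gives

$$P(\xi)\sim\frac{2^{N/2}e^{-|\xi|/4}}{N\sqrt{8\pi|\xi|}}\qquad(|\xi|/N^2\to\infty).$$

This is the tail produced by the extreme weight alone. The heat kernel describes the whole transition between the two regimes. The parity of $N$ becomes visible on the same scale: if $N\to\infty$ through odd values and $2N^2/\xi\to T\in(0,\infty)$, then

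$$\frac{P(-\xi)}{P(\xi)}\to\frac{\prod_{j\ge1}(1-e^{-2jT})^3}{\sum_{j\ge0}(2j+1)e^{-j(j+1)T}}<1.$$

**Sharpness of the error.** At $\xi=0$ the next term of the Laplace expansion is $K^{(4)}(0)/(8NK''(0)^2)$. Since $K''(0)=4$ and $K^{(4)}(0)=288$, the bracket in (14) equals $1+9/(4N)+O(N^{-2})$.

For fixed $N$ and $\xi\to+\infty$, (9) gives $S'/\sigma=1+5p/6+\dots$ and $R=-5\xi p^2/96+\dots$. By Watson's lemma these corrections are averaged with the weight $p^{-1/2}e^{-\xi p/8}$, under which $p$ and $p^2$ have means $4/\xi$ and $48/\xi^2$. The relative error of (26) is $O(\xi^{-2})$ at fixed $N$, so the bracket equals $1+5/(6\xi)+O(\xi^{-2})$. The order of the error in (14) is therefore attained both at the center and in the far tail.

## 5. CONCLUSION

Formula (13) gives the density of (1) with relative error $O(1/N)$, uniformly in $\xi$, for analytic weight functions with a generic maximum. Its correction factor depends on $g$ only through $\nu$, $\alpha$ and the time $T$. For cosine weights, (14) and (15) cover the whole real axis and both parities of $N$, and their series and product involve no cancellation between terms. We have not computed numerical values of the error constants. Degenerate maxima and multidimensional lattices are not covered.

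## APPENDIX 1

We prove (6)–(8). By the Weierstrass preparation theorem, near $(\varphi_*,s_*)$ the function $1-2sg(\varphi)$ is a nonvanishing analytic factor times $(\varphi-\beta)^2-p$. Here $\beta$ and $p$ are analytic in $s$ and real for real $s$, with $\beta(s_*)=\varphi_*$ and $p(s_*)=0$.

The nonvanishing factor equals $s_*|g''(\varphi_*)|$ at $(\varphi_*,s_*)$. Differentiating in $s$ at this point gives $dp/ds=1/\sigma$. We can thus take $p$ as the variable and write $s=S(p)$. Define $h$ by

$$1-2S(p)g(\varphi)=h(\varphi,p)\prod_\pm\bigl[2\cos\sqrt p-2\cos(\varphi\mp\beta(p))\bigr], \tag{A1}$$

where only the upper sign is used if $\nu=1/2$.

The zeros of the product are exactly the zeros of the left side near the real axis. Hence, for small $p$, the function $h$ is analytic and nonzero in a fixed strip, and it is positive for real arguments. So $\ln h$ is periodic and analytic in a strip, and its Fourier coefficients decay exponentially. With $b=-\frac12\langle\ln h\rangle$ this gives

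$$-\frac12\sum_k\ln h(\varphi_k,p)=Nb(p)+O(e^{-cN}).$$

Relations (6) and (7) now follow from the identities

$$\prod_{k=0}^{N-1}\bigl[2\cos\omega-2\cos(\varphi_k\mp\beta)\bigr]=2\cos N\omega-2\cos N\beta,\qquad\bigl\langle\ln[2\cosh u-2\cos(\varphi\mp\beta)]\bigr\rangle=u.$$

The first holds because both sides are monic polynomials in $2\cos\omega$ with the same roots. The second follows from $2\cosh u-2\cos\theta=e^u|1-e^{-u+i\theta}|^2$. For cosine weights $h=1/(2\cos\sqrt p)$ does not depend on $\varphi$, so (6) is exact.

Since $\Lambda\to g_*$, we have $1/(2\Lambda)=S(p_1)$ for some small $p_1\ge0$. By (A1), the set $\{g>\Lambda\}$ consists of $2\nu$ intervals of length $2\sqrt{p_1}$, centered at $\beta(p_1)$ or at $\pm\beta(p_1)$. Hence $N\sqrt{p_1}=\alpha$. These intervals contain no point $\varphi_k$, so $\alpha\le\pi$. One of their ends is such a point, so $N\beta(p_1)\equiv\pm\alpha\pmod{2\pi}$. This proves (8).

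## APPENDIX 2

We prove (23). Put $\Delta=|w-\alpha^2|$. The contour (20), continued to all $r\ge0$, lies in the sector $|\arg(w-\alpha^2)|\ge\pi/4$. We claim that in this sector, uniformly in $\alpha\in[0,\pi]$,

$$|D_0(w)|\ge c\,\Delta(\Delta+\pi-\alpha)\,e^{c\sqrt\Delta}. \tag{A2}$$

For large $\Delta$ this follows from $|D_0|\ge e^{|\operatorname{Im}\sqrt w|}-3$ and $|\operatorname{Im}\sqrt w|\ge c\sqrt\Delta$.

For bounded $\Delta$, note that the zeros of $D_0$, counted with multiplicity, are $(2\pi j+\alpha)^2$, $j\in\mathbb Z$. The quotient

$$\frac{D_0(w)}{(w-\alpha^2)(w-(2\pi-\alpha)^2)}$$

is continuous in $(w,\alpha)$ and has no zeros in the closed sector. By compactness it is bounded away from zero. In the sector we also have $|w-(2\pi-\alpha)^2|\ge c(\Delta+\pi-\alpha)$, and (A2) follows. Since $\Delta\ge cT$ on the contour, we obtain the first part of (23).

For cosine weights $D=D_0$. In general, let $\vartheta=N(\beta(p)-\beta(p_1))$. On the arc $\Delta\le2r_0N^2$, so

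$$|\vartheta|\le C\Delta/N\le C\sqrt{r_0\Delta}.$$

By (8) and the inequality $\sin\alpha\le\pi-\alpha$,

$$|D-D_0|\le2|\vartheta|(\pi-\alpha+|\vartheta|)e^{|\vartheta|}\le\frac CN\,\Delta(\Delta+\pi-\alpha)\,e^{C\sqrt{r_0\Delta}}.$$

For small $r_0$, comparison with (A2) gives $|D-D_0|\le C|D_0|/N$. This is the second part of (23).
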